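\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfh}{\mathsf h}
\newcommand{\calm}{\mathcal M}
\newcommand{\caln}{\mathcal N}
\newcommand{\calp}{\mathcal P}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Hellinger affinity of Hawkes processes and the limits of inference from ultra high frequency data}
\author{Claude}
\date{Autonomous unpublished manuscript}
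\maketitle

\begin{abstract}\noindent
We determine the Hellinger affinity between the laws of two stable linear Hawkes processes, up to constant factors in the exponent. The exponent is an explicit squared distance between the mean intensities and between the kernels. The constants do not depend on the time horizon, the dimension, the level of the intensity, or the height, support and regularity of the kernels. We deduce a Kakutani type dichotomy and the minimax rate of every convex model with bounded kernels. When the intensities grow on a finite time horizon, two processes with the same mean can be told apart if and only if the difference of their kernels is not square integrable. Under an unknown baseline, the lead-lag of a gamma kernel with shape $\alpha$ is uniformly estimable if and only if $\alpha<1/2$, and the optimal rate is then $n^{-1/\alpha}$.
\end{abstract}

\section{Introduction}

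Ultra high frequency financial data record every trade, quote and cancellation with its time stamp. These events arrive in clusters, and the Hawkes process is the usual description of how one event provokes the next (Hawkes \cite{Hawkes}, Bowsher \cite{Bowsher}, Large \cite{Large}, Bacry et al.\ \cite{Bacry}). Two questions are often put to such data. The first is how much of the activity is endogenous. The answer is disputed, because a changing exogenous intensity is easily mistaken for self-excitation (Hardiman et al.\ \cite{HBB}, Filimonov and Sornette \cite{FS}). The second is which market leads, and by how long (Hoffmann et al.\ \cite{HRY}, Shiotani et al.\ \cite{SHK}).

Statistical theory for Hawkes processes has been developed separately in each asymptotic scheme. Most of it concerns a long time horizon (Ogata \cite{Ogata}, Reynaud-Bouret and Schbath \cite{RS}, Hansen et al.\ \cite{HRR}, Clinet and Yoshida \cite{CY}, Donnet et al.\ \cite{DRR}, Duverger and Rousseau \cite{DR}), or locally stationary versions of that scheme (Clinet and Potiron \cite{CP}, Deschatre et al.\ \cite{DGL}). Chen and Hall \cite{CH} and Ogihara and Yoshida \cite{OY} fixed the horizon and the kernel and let the baseline intensity grow. In this scheme \cite{OY} established the quasi likelihood analysis of regular parametric models. That paper points out that the baseline should be regarded as a nuisance, and it singles out gamma kernels for lead-lag estimation. Its theory covers neither point, since it needs a parametric baseline and a kernel that is smooth in the parameter.

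In every scheme, what can be learned depends on how far apart the laws of two processes are. For Poisson processes and Gaussian processes, this is given by a classical formula in the parameters. For Hawkes processes, general theory provides only the Hellinger process, which is a nonlinear functional of the random path.

In this article, we give a deterministic answer. Let $P$ and $P'$ be the laws of two stable linear Hawkes processes, with mean intensities $m,m'$ and kernels $K,K'$ relative to a reference measure $\mu$. Theorem \ref{thm:main} states that
\[
e^{-C\bbD^2}\le\int\sqrt{dP\,dP'}\le e^{-c\bbD^2},\qquad
\bbD^2=\int(m-m')^2d\mu+\iint\big(\sqrt{1+K}-\sqrt{1+K'}\big)^2d\mu\,d\mu .
\]
The constants depend only on a stability bound and on the range of the baselines. The estimate is not asymptotic, so it applies to all the schemes above and to networks of any size. Together with a robust test, it reduces rates of estimation to a computation of metric entropy (Theorem \ref{thm:minimax}). We then return to the scheme of \cite{OY} and decide when kernels can be distinguished (Theorem \ref{thm:L2}) and when a lead-lag can be estimated (Theorem \ref{thm:lag}) without a model for the baseline.

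\section{Hawkes type model}

Let $\bbS=[0,T]\times E$, where $E$ is a standard Borel space of marks. Let $\mu$ be a finite measure on $\bbS$ with $\mu(\{t\}\times E)=0$ for every $t$. The norm of $L^2(\mu)$ is denoted by $\|\cdot\|$. A kernel is a measurable function $K:\bbS^2\to[0,\infty)$ such that $K(x,y)=0$ unless the time of $y$ is strictly earlier than the time of $x$. For a function $f$ and a measure $N$ we write $N(f)=\int f\,dN$ and
\begin{gather*}
Kf(x)=\int K(x,y)f(y)\mu(dy),\qquad K^*f(y)=\int K(x,y)f(x)\mu(dx),\\
KN(x)=\int K(x,y)N(dy),
\end{gather*}
and similarly for signed kernels. Put $\|K\|_\star=\max\{\sup K1,\sup K^*1\}$. By Schur's test, $\|K\|_\star$ bounds the norms of $K$ and $K^*$ on $L^2(\mu)$.

For $\theta=(g,K)$, let $P_\theta$ be the law of the point process $N$ on $\bbS$ with predictable intensity $\lambda(x,\theta)\mu(dx)$, where
\[
\lambda(x,\theta)=g(x)+KN(x).
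\]
Given $L\ge1$, denote by $\Theta_L$ the set of all $\theta$ satisfying the following conditions.
\begin{description}
\item[{[A1]}] $g$ is measurable and $L^{-1}\le g\le L$.
\item[{[A2]}] The resolvent $R=\sum_{j\ge1}K^j$, where $K^j$ is the $j$-th iterated kernel, satisfies $\|R\|_\star\le L$.
\end{description}
The mean intensity $m=E_\theta[\lambda(\cdot,\theta)]=(I+R)g$ is the unique bounded solution of $m=g+Km$, and $m\le L(1+L)$. Until the end of Section \ref{sec:est}, the letters $c$ and $C$ denote positive constants that depend only on $L$ and may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$.

\begin{example}[long horizon, networks]
Let $E=\{1,\dots,\sfd\}$, let $\mu$ be the product of Lebesgue measure and counting measure, and let $K((t,i),(s,j))=\varphi_{ij}(t-s)$. Condition [A2] holds uniformly in $T$ if the matrix $(\int_0^\infty\varphi_{ij})$ has spectral radius less than one. It also holds uniformly in $\sfd$ if the row and column sums of this matrix are bounded by a number less than one.
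\end{example}

\begin{example}[high intensity]\label{ex:high}
Let $T=1$ and $E=\{1,\dots,\sfd\}$, and multiply the measure of the previous example by $n$. With the kernel $n^{-1}K_{ij}(t,s)$, the $i$-th component has intensity $n\lambda^{n,i}(t)$, where
\begin{equation}\label{eq:high}
\lambda^{n,i}(t)=g^i(t)+\sum_{j=1}^\sfd\int_0^{t-}K_{ij}(t,s)\,n^{-1}dN^j_s .
\end{equation}
This is the Hawkes type process of \cite{CH,OY}. Neither $m$ nor $\|R\|_\star$ depends on $n$. Suppose that $K_{ij}(t,s)\le\kappa_0(t-s)$ for an integrable function $\kappa_0$. Choose $\gamma\ge0$ with $\sfd\int_0^1e^{-\gamma u}\kappa_0(u)du\le1/2$. Then the $j$-th iterate of the kernel has $\|\cdot\|_\star$-norm at most $e^\gamma2^{-j}$. Thus [A2] holds with no restriction on the branching ratio.
\end{example}

We shall use the branching representation of Hawkes and Oakes \cite{HO}. Immigrants form a Poisson process with intensity $g\mu$. Every point $y$ independently has a Poisson process of children with intensity $K(\cdot,y)\mu$. Let $\xi_y$ be the family of $y$, including $y$ itself, and let $|\xi_y|$ be its size. The families of the immigrants form a Poisson process $\Pi$ on the space of finite configurations, with intensity
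\[
Q(d\xi)=\int P[\xi_y\in d\xi]\,g(y)\mu(dy),
\]
and $N$ is their superposition.

\begin{lemma}\label{lem:cluster}
There exists $\eta=\eta(L)>0$ such that
\[
\int e^{\eta|\xi|}\,\xi(f)\,Q(d\xi)\le C\int f\,d\mu
\]
for all $\theta\in\Theta_L$ and all measurable $f\ge0$.
\end{lemma}

The proof is in the Appendix. Taking $f=1$ shows that $E_\theta[e^{\eta N(\bbS)}]<\infty$. Since $\xi(f)^2\le|\xi|\,\xi(f^2)$, we also have
\begin{equation}\label{eq:var}
\mathrm{Var}_\theta[N(f)]=\int\xi(f)^2Q(d\xi)\le C\|f\|^2\qquad(f\in L^2(\mu)).
\end{equation}

\section{Likelihood and distance}

For $\theta=(g,K)$ and $\theta'=(g',K')$ in $\Theta_L$, write $\lambda,m$ and $\lambda',m'$ for the corresponding intensities and means. The laws $P_\theta$ and $P_{\theta'}$ are equivalent, with likelihood ratio
\[
\bbZ=\frac{dP_{\theta'}}{dP_\theta}=\exp\bigg(\int\log\frac{\lambda'}{\lambda}\,dN-\int(\lambda'-\lambda)\,d\mu\bigg).
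\]
For predictable $\phi$ with $\int e^\phi\lambda\,d\mu<\infty$ a.s., we have the supermartingale inequality
\begin{equation}\label{eq:super}
E_\theta\bigg[\exp\bigg(\int\phi\,dN-\int(e^\phi-1)\lambda\,d\mu\bigg)\bigg]\le1 .
\end{equation}
See Jacod and Shiryaev \cite{JS} for these facts. The Hellinger affinity is $\bbA(\theta,\theta')=E_\theta[\bbZ^{1/2}]$, and the Kullback--Leibler divergence is $\KL(\theta,\theta')=-E_\theta[\log\bbZ]$. Define
\[
\sfh(\theta,\theta')=\int\frac{(\lambda-\lambda')^2}{\lambda+\lambda'}\,d\mu .
\]
This random variable is comparable to the terminal value of the Hellinger process, because
\begin{equation}\label{eq:elem}
(\sqrt a-\sqrt b)^2\le\frac{(a-b)^2}{a+b}\le2(\sqrt a-\sqrt b)^2\qquad(a,b>0).
\end{equation}

We define the distance $\bbD$ by
\[
\bbD(\theta,\theta')^2=\|m-m'\|^2+\rho(K,K')^2,\qquad
\rho(K,K')^2=\iint\big(\sqrt{1+K}-\sqrt{1+K'}\big)^2d\mu\,d\mu .
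\]
The term $\rho^2$ is the squared Hellinger distance between two intensities on the space of pairs of events. In the density $1+K$, the constant stands for chance pairs and $K$ for pairs of parent and child.

Put
\[
D=K-K',\qquad S=K+K',\qquad\delta=\lambda-\lambda',\qquad\Lambda=\lambda+\lambda' .
\]
By (\ref{eq:elem}),
\begin{equation}\label{eq:rho}
\rho(K,K')^2\le\iint\frac{D^2}{1+S}\,d\mu\,d\mu\le4\rho(K,K')^2 .
\end{equation}
Substituting $g=m-Km$ and $g'=m'-K'm'$ gives
\begin{equation}\label{eq:delta}
\delta=b+D(N-m\mu),\qquad b=(I-K')(m-m').
\end{equation}
In particular $E_\theta[\delta]=b$. The inverse of $I-K'$ is $I+R'$, so $\|b\|\asymp\|m-m'\|$.

\section{Two-sided estimate of the Hellinger affinity}

In this section $\theta,\theta'\in\Theta_L$ and $E=E_\theta$. We omit the arguments of $\sfh$, $\bbD$ and $\rho$ when they are $\theta$ and $\theta'$.

\subsection{Mean of the Hellinger process}

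\begin{lemma}\label{lem:upper}
We have $E[\sfh]\le C\bbD^2$ and
\begin{equation}\label{eq:KL}
\KL(\theta,\theta')\le C\bigg(\|m-m'\|^2+\iint\frac{(K-K')^2}{1+K'}\,d\mu\,d\mu\bigg).
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be either $S$ or $K'$, so that $\|U\|_\star\le2L$. Put $D_1=D1_{\{U\le1\}}$, $D_2=D1_{\{U>1\}}$ and $V=(D^2/U)1_{\{U>1\}}$. By (\ref{eq:delta}),
\[
\delta=b+D_1(N-m\mu)+D_2N-D_2m .
\]
Fix $x\in\bbS$. By (\ref{eq:var}), the second term has second moment at most $C\int D_1(x,y)^2\mu(dy)$. The Cauchy--Schwarz inequality gives
\[
(D_2N)^2\le(UN)(VN),\qquad(D_2m)^2\le(Um)(Vm)\le C\,V1 .
\]
Moreover $E[VN]=Vm\le C\,V1$ and $D_1^2+V\le2D^2/(1+U)$. Integrating in $x$, we obtain
\begin{equation}\label{eq:upper}
E\int\frac{\delta^2}{1+UN}\,d\mu\le C\bigg(\|b\|^2+\iint\frac{D^2}{1+U}\,d\mu\,d\mu\bigg).
\end{equation}
Since $\Lambda\ge(1+SN)/L$, the choice $U=S$ and (\ref{eq:rho}) prove the first assertion.

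For the second, we may assume that the right-hand side of (\ref{eq:KL}) is finite. Since $\lambda'\ge(1+K'N)/L$, the choice $U=K'$ bounds $E\int\delta^2/\lambda'\,d\mu$ by a constant times that side. Now $\log(\lambda/\lambda')\le\delta/\lambda'$, and $|\delta|\lambda/\lambda'\le\delta^2/\lambda'+|\delta|$ is integrable. Therefore
\[
\KL(\theta,\theta')\le E\int\Big(\frac{\delta\lambda}{\lambda'}-\delta\Big)d\mu=E\int\frac{\delta^2}{\lambda'}\,d\mu .\qedhere
\]
\end{proof}

For the reverse inequality we use the childless immigrants. They form a Poisson process that is independent of all the other events, so their contribution to $\delta$ cannot be cancelled.

\begin{lemma}\label{lem:lower}
$E[\sfh]\ge c\,\bbD^2$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the superposition of the families of size one in $\Pi$. It is a Poisson process with intensity $p\mu$, where $p=g\,e^{-K^*1}\in[L^{-1}e^{-L},L]$, and it is independent of $N-\Xi$. Fix $x\in\bbS$. Below, $D$ and $S$ stand for $D(x,\cdot)$ and $S(x,\cdot)$. Put
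\[
\phi=\frac{D}{1+S},\qquad f_0=\Xi(\phi)-\int\phi p\,d\mu,\qquad f=f_0+b(x),\qquad
q=b(x)^2+\int\frac{D^2}{1+S}\,d\mu .
\]
The function $\phi$ is bounded, and $D$ and $S$ are integrable. By independence and the formulas for the second and third cumulants of a Poisson process,
\begin{align*}
E[f\delta(x)]&=b(x)^2+\int\phi Dp\,d\mu\ \ge\ cq,\\
E[f_0^2\Lambda(x)]&=E[\Lambda(x)]\int\phi^2p\,d\mu+\int\phi^2Sp\,d\mu\ \le\ C\int\phi^2(1+S)\,d\mu\ \le\ Cq .
\end{align*}
Here we used $E[\Lambda(x)]\le C$, which also gives $E[f^2\Lambda(x)]\le Cq$. The Cauchy--Schwarz inequality now yields
\[
c^2q^2\le E[f\delta(x)]^2\le E[f^2\Lambda(x)]\,E\bigg[\frac{\delta(x)^2}{\Lambda(x)}\bigg]\le Cq\,E\bigg[\frac{\delta(x)^2}{\Lambda(x)}\bigg].
\]
Divide by $q$ where it is positive, integrate in $x$, and use (\ref{eq:rho}).
\end{proof}

\subsection{Exponential type large deviation inequality}

We regard $\sfh$ as a function of the Poisson process $\Pi$. For any such function $G$, let $\nabla_\xi G$ be the change of $G$ when the family $\xi$ is added to $\Pi$. The modified logarithmic Sobolev inequality of Wu \cite[Theorem 1.1]{Wu} states that, for integrable $e^G$,
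\begin{equation}\label{eq:wu}
E[Ge^G]-E[e^G]\log E[e^G]\le E\bigg[e^G\int\psi(\nabla_\xi G)\,Q(d\xi)\bigg],
\end{equation}
where $\psi(z)=ze^z-e^z+1\le\frac12z^2e^{|z|}$. Its use for self-bounding functionals follows Bachmann and Peccati \cite{BP}. The next lemma shows that $\sfh$ is self-bounding, however singular the kernels are.

\begin{lemma}\label{lem:self}
Let $t_0=\eta/(28L)$. Then, almost surely,
\[
\int|\nabla_\xi\sfh|^2\,e^{t_0|\nabla_\xi\sfh|}\,Q(d\xi)\le C(\sfh+\rho^2).
\]
\end{lemma}

\begin{proof}
Let $r=\delta/\Lambda\in[-1,1]$. Adding $\xi$ increases $\delta$ by $D\xi=\sum_{y\in\xi}D(\cdot,y)$ and $\Lambda$ by $S\xi$, and $|D\xi|\le S\xi$. Writing $\delta+D\xi=r(\Lambda+S\xi)+(D\xi-rS\xi)$, we find
\[
\frac{(\delta+D\xi)^2}{\Lambda+S\xi}-\frac{\delta^2}{\Lambda}
=2r\,D\xi-r^2S\xi+\frac{(D\xi-rS\xi)^2}{\Lambda+S\xi}.
\]
Hence
\begin{equation}\label{eq:grad}
|\nabla_\xi\sfh|\le\int\bigg(5|r|\,S\xi+\frac{2(D\xi)^2}{\Lambda+S\xi}\bigg)d\mu .
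\end{equation}
The integrand is at most $7S\xi$. Thus $|\nabla_\xi\sfh|\le14L|\xi|$, that is, $t_0|\nabla_\xi\sfh|\le\eta|\xi|/2$.

Since $\Lambda\ge2/L$, we also have
\[
\frac{(D\xi)^2}{\Lambda+S\xi}\le L|\xi|\sum_{y\in\xi}\frac{D(\cdot,y)^2}{1+S(\cdot,y)} .
\]
Put
\[
w(y)=\int\frac{D(x,y)^2}{1+S(x,y)}\,\mu(dx),\qquad v=S^*|r|+w .
\]
Then (\ref{eq:grad}) gives $|\nabla_\xi\sfh|\le C|\xi|\,\xi(v)$, and so $|\nabla_\xi\sfh|^2\le C|\xi|^3\xi(v^2)$. The function $v$ does not depend on $\xi$. By Lemma \ref{lem:cluster}, the integral in the statement is at most $C\|v\|^2$. Finally,
\[
\|S^*|r|\|^2\le4L^2\int\frac{\delta^2}{\Lambda^2}\,d\mu\le2L^3\sfh,\qquad
\|w\|^2\le2L\int w\,d\mu\le8L\rho^2,
\]
where we used $w\le S^*1\le2L$ and (\ref{eq:rho}).
\end{proof}

\begin{proposition}\label{prop:exp}
There exists $\tau=\tau(L)\in(0,1/4]$ such that
\[
E[e^{\tau\sfh}]\le e^{C\bbD^2}\qquad\text{and}\qquad E[e^{-\tau\sfh}]\le e^{-c\bbD^2}.
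\]
\end{proposition}

\begin{proof}
We have $0\le\sfh\le\int\Lambda\,d\mu\le2L\mu(\bbS)+2LN(\bbS)$. Therefore $\varphi(t)=\log E[e^{t\sfh}]$ is finite and smooth on a neighborhood of $[-t_0,t_0]$. Inequality (\ref{eq:wu}) with $G=t\sfh$ and Lemma \ref{lem:self} give
\[
t\varphi'(t)-\varphi(t)\le At^2\big(\varphi'(t)+\rho^2\big)\qquad(|t|\le t_0)
\]
for a constant $A=A(L)$. In other words, $(\varphi(t)/t)'\le A(\varphi'(t)+\rho^2)$ for $t\ne0$. The ratio $\varphi(t)/t$ tends to $E[\sfh]$ as $t\to0$. Integrating from $0$ to $t$ and multiplying by $t$, we obtain, for either sign of $t$,
\[
(1-At)\,\varphi(t)\le tE[\sfh]+At^2\rho^2 .
\]
By Lemmas \ref{lem:upper} and \ref{lem:lower}, $c_1\bbD^2\le E[\sfh]\le C\bbD^2$ with $c_1=c_1(L)>0$. Also $\rho\le\bbD$. It remains to take $t=\pm\tau$ with $\tau=\min\{t_0,\,1/4,\,1/(2A),\,c_1/(2A)\}$.
\end{proof}

\subsection{The affinity and a dichotomy}

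\begin{theorem}\label{thm:main}
For every $L\ge1$ there exist $c,C>0$, depending only on $L$, such that
\[
\exp\big(-C\,\bbD(\theta,\theta')^2\big)\ \le\ \bbA(\theta,\theta')\ \le\ \exp\big(-c\,\bbD(\theta,\theta')^2\big)
\]
for all $(\bbS,\mu)$ and all $\theta,\theta'\in\Theta_L$.
\end{theorem}

\begin{proof}
Take $\phi=\frac12\log(\lambda'/\lambda)$ in (\ref{eq:super}). This gives
\[
E\bigg[\bbZ^{1/2}\exp\bigg(\frac12\int(\sqrt\lambda-\sqrt{\lambda'})^2d\mu\bigg)\bigg]\le1,
\]
so $E[\bbZ^{1/2}e^{\sfh/4}]\le1$ by (\ref{eq:elem}). H\"older's inequality and Proposition \ref{prop:exp} give the upper bound:
\[
E[\bbZ^{1/2}]\le E[\bbZ^{1/2}e^{\sfh/4}]^{1/3}\,E[\bbZ]^{1/3}\,E[e^{-\sfh/4}]^{1/3}\le e^{-c\bbD^2}.
\]

The divergence $\KL(\theta,\theta')$ can be much larger than $\bbD^2$, so for the lower bound we pass through a third process. Let $K''=K\wedge K'$ and $g''=m-K''m$. Then $g\le g''\le m$. Hence $\theta''=(g'',K'')$ belongs to $\Theta_{L(1+L)}$, and its mean intensity is $m$. At a point where $K>K''$, we have $K-K''=D$ and $1+K\ge(1+S)/2$. The same holds for $K'$, with $-D$ in place of $D$. Therefore (\ref{eq:KL}) and (\ref{eq:rho}) imply
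\[
\KL(\theta'',\theta)+\KL(\theta'',\theta')\le C\bbD^2 .
\]
By Jensen's inequality,
\[
\log\bbA(\theta,\theta')=\log E_{\theta''}\bigg[\bigg(\frac{dP_\theta}{dP_{\theta''}}\frac{dP_{\theta'}}{dP_{\theta''}}\bigg)^{1/2}\bigg]
\ge-\frac12\big(\KL(\theta'',\theta)+\KL(\theta'',\theta')\big).\qedhere
\]
\end{proof}

The smallest sum of the two error probabilities of a test between two laws lies between $\bbA^2/2$ and $\bbA$. Consequently, along any sequence of spaces and of pairs in $\Theta_L$, a consistent test exists if and only if $\bbD\to\infty$. The total variation distance tends to zero if and only if $\bbD\to0$. For instance, a Hawkes process can be told from the Poisson process with the same mean if and only if $\iint\min(K,K^2)\,d\mu\,d\mu\to\infty$.

\begin{corollary}\label{cor:kakutani}
Let $\bbS=[0,\infty)\times E$, with $\mu$ finite on bounded time intervals, and let $\theta,\theta'$ satisfy $[A1]$ and $[A2]$. Then $P_\theta$ and $P_{\theta'}$ are equivalent if $\bbD(\theta,\theta')<\infty$, and mutually singular otherwise.
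\end{corollary}

\begin{proof}
Restriction to $[0,T]\times E$ changes neither $m$ nor $m'$ on that set. Hence the restricted distances increase to $\bbD$. If $\bbD=\infty$, the affinities of the restrictions tend to zero by Theorem \ref{thm:main}, and the laws are singular. If $\bbD<\infty$, then $\sfh<\infty$ a.s.\ under both laws, by Lemma \ref{lem:upper} and monotone convergence. Two locally equivalent laws whose Hellinger process has a finite terminal value under both are equivalent. This is the criterion of Kabanov, Liptser and Shiryaev; see \cite[Chapter IV]{JS}.
\end{proof}

\begin{remark}
Corollary \ref{cor:kakutani} is the counterpart for Hawkes processes of the dichotomies for Poisson processes (Brown \cite{Brown}) and for Gaussian processes (Feldman and H\'ajek; see Shepp \cite{Shepp}). The closest earlier results on Hawkes processes known to us compare a random distance between intensities with the $L^2$ or $L^1$ distance between parameters: Reynaud-Bouret and Schbath \cite{RS}, Hansen et al.\ \cite{HRR} and Donnet et al.\ \cite{DRR}. They concern stationary processes of fixed dimension with bounded, compactly supported kernels. For bounded kernels, $\rho$ reduces to the $L^2$ distance.

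Theorem \ref{thm:main} also supplies the two basic estimates of the Ibragimov--Has'minskii theory \cite{IH}, from which the quasi likelihood analysis \cite{Yoshida,OY} descends. For $\bbZ(\theta)=dP_\theta/dP_{\theta^*}$, they read
\[
E_{\theta^*}[\bbZ(\theta)^{1/2}]\le e^{-c\bbD(\theta,\theta^*)^2},\qquad
E_{\theta^*}\big[|\bbZ(\theta)^{1/2}-\bbZ(\theta')^{1/2}|^2\big]\le C\,\bbD(\theta,\theta')^2,
\]
with no differentiability in the parameter. We do not identify the best constants, and ours deteriorate as $L\to\infty$. Critical processes and nonlinear intensities are not covered.
\end{remark}

\section{Estimation in an arbitrary model}\label{sec:est}

\subsection{A robust test}

For $\theta_1,\theta_2\in\Theta_L$ with intensities $\lambda_1,\lambda_2$, let
\[
\bbT(\theta_1,\theta_2)=\int r\,\Big(dN-\frac{\lambda_1+\lambda_2}2\,d\mu\Big),\qquad r=\frac{\lambda_2-\lambda_1}{\lambda_1+\lambda_2}.
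\]
This antisymmetric statistic is a variant of the robust tests of Birg\'e \cite{Birge} and Baraud \cite{Baraud}. Proposition \ref{prop:exp} allows us to bound its error in terms of the deterministic distance $\bbD$.

\begin{lemma}\label{lem:test}
There exist $c_0,C_0>0$, depending only on $L$, such that
\[
P_\theta\big[\bbT(\theta_1,\theta_2)\ge0\big]\le\exp\big(C_0\bbD(\theta,\theta_1)^2-c_0\bbD(\theta,\theta_2)^2\big)
\]
for all $\theta,\theta_1,\theta_2\in\Theta_L$.
\end{lemma}

\begin{proof}
Write $\sfh_i=\sfh(\theta,\theta_i)$ and $\sfh_{12}=\sfh(\theta_1,\theta_2)=\int r^2(\lambda_1+\lambda_2)d\mu$. Put
\[
M=\int r\,(dN-\lambda\,d\mu)-\frac1{16}\int r^2\lambda\,d\mu .
\]
Since $e^z-1-z\le z^2$ for $|z|\le1$, inequality (\ref{eq:super}) gives $E_\theta[e^{M/16}]\le1$. Next,
\[
\bbT(\theta_1,\theta_2)=M+\frac1{16}\int r^2\lambda\,d\mu+\int r(\lambda-\lambda_1)\,d\mu-\frac12\sfh_{12}.
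\]
From $\lambda\le2\lambda_1+2(\sqrt\lambda-\sqrt{\lambda_1})^2$ and $|r|\le1$, we get $\int r^2\lambda\,d\mu\le2\sfh_{12}+2\sfh_1$. The Cauchy--Schwarz inequality then gives
\[
\int r(\lambda-\lambda_1)\,d\mu\le\sqrt{(3\sfh_{12}+2\sfh_1)\sfh_1}\le\frac1{24}(3\sfh_{12}+2\sfh_1)+6\sfh_1 .
\]
By (\ref{eq:elem}) and the triangle inequality, $\sfh_2\le4(\sfh_1+\sfh_{12})$. Hence
\[
\bbT(\theta_1,\theta_2)\le M-\frac14\sfh_{12}+7\sfh_1\le M-\frac1{16}\sfh_2+8\sfh_1 .
\]
By the Markov and H\"older inequalities, the probability in question is at most
\[
E_\theta[e^{\tau\bbT(\theta_1,\theta_2)/24}]\le E_\theta[e^{\tau M/8}]^{1/3}\,E_\theta[e^{-\tau\sfh_2/128}]^{1/3}\,E_\theta[e^{\tau\sfh_1}]^{1/3}.
\]
The first factor is at most one, because $\tau/8\le1/16$. Jensen's inequality and Proposition \ref{prop:exp} bound the other two.
\end{proof}

\subsection{Minimax rates}

Let $\calm$ be any nonempty subset of $\Theta_L$. For $r>0$, consider the subsets of $\calm$ that lie within $\bbD$-distance $r$ of a point of $\calm$ and whose mutual distances exceed $r/2$. Let $\mathsf e(\ep)$ be the supremum of the logarithms of their cardinalities over all $r\ge\ep$. This local entropy is nonincreasing in $\ep$. Define
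\[
\ep_*=\inf\{\ep\ge1:\ \mathsf e(\ep)\le\ep^2\}.
\]
Since $\bbD^2\le C\mu(\bbS)$ on $\Theta_L$, the number $\ep_*$ is finite.

\begin{theorem}\label{thm:minimax}
\begin{itemize}
\item[(a)] There is an estimator $\hat\theta$ with values in $\calm$ such that, for all $\theta^*\in\Theta_L$ and $z>0$,
\[
P_{\theta^*}\Big[\bbD(\hat\theta,\theta^*)^2>C\Big(\inf_{\theta\in\calm}\bbD(\theta,\theta^*)^2+\ep_*^2+z\Big)\Big]\le e^{-z}.
\]
\item[(b)] Suppose that the kernels in $\calm$ are bounded by $L$, that the set of pairs $(m,K)$ arising from $\calm$ is convex, and that $\calm$ has diameter at least one. Then
\[
\inf_{\hat\theta}\sup_{\theta\in\calm}E_\theta\big[\bbD(\hat\theta,\theta)^2\big]\asymp\ep_*^2 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) We use the construction of Le Cam \cite{LeCam} and Birg\'e \cite{Birge}. Let $\ep=2\ep_*$, so that $\mathsf e(\ep)\le\ep^2$. Let $\varrho=A\ep$, with $A\ge1$ to be chosen. Let $\caln$ be a maximal subset of $\calm$ with mutual distances greater than $2\varrho$. Every ball of $\calm$ of radius $r\ge\ep$ is covered by at most $e^{\ep^2}$ balls of $\calm$ of radius $r/2$. Therefore a ball of radius $2^k\varrho$ contains at most $e^{k\ep^2}$ points of $\caln$. In particular $\caln$ is finite. For $\theta_1\in\caln$, let
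\[
\mathsf r(\theta_1)=\max\big\{\bbD(\theta_1,\theta_2):\ \theta_2\in\caln,\ \bbT(\theta_1,\theta_2)\ge0\big\},
\]
and let $\hat\theta$ minimize $\mathsf r$ on $\caln$.

Let $\theta_0$ be a point of $\caln$ nearest to $\theta^*$, and put $\bbD_0=\bbD(\theta^*,\theta_0)$. Then $\bbD_0\le\inf_{\theta\in\calm}\bbD(\theta,\theta^*)+2\varrho$. By the antisymmetry of $\bbT$,
\[
\bbD(\hat\theta,\theta_0)\le\max\{\mathsf r(\hat\theta),\mathsf r(\theta_0)\}=\mathsf r(\theta_0).
\]
Lemma \ref{lem:test} and the inequality $\bbD(\theta^*,\theta_2)^2\ge\frac12\bbD(\theta_0,\theta_2)^2-\bbD_0^2$ give, for $r>0$,
\[
P_{\theta^*}[\mathsf r(\theta_0)>r]\le e^{(C_0+c_0)\bbD_0^2-c_0r^2/4}\sum_{\theta_2\in\caln\setminus\{\theta_0\}}e^{-c_0\bbD(\theta_0,\theta_2)^2/4}.
\]
Group the terms according to $2^{k-1}\varrho<\bbD(\theta_0,\theta_2)\le2^k\varrho$. The sum is at most $\sum_{k\ge2}\exp(k\ep^2-c_04^{k-2}A^2\ep^2)$. As $\ep\ge1$, this is at most one for a suitable $A=A(L)$. Assertion (a) follows.

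(b) The upper bound comes from (a). On $\calm$, the distance $\bbD$ is equivalent to the Hilbert norm of $(m-m',K-K')$, and $\KL\le C\bbD^2$ by (\ref{eq:KL}).

Suppose that $\ep_*\le4$. By convexity, $\calm$ contains two points at distance one. By Theorem \ref{thm:main}, their affinity is at least $c$, and so is the minimax risk.

Suppose that $\ep_*>4$, and let $\ep=\ep_*/2$. Then $\mathsf e(\ep)>\ep^2$. For some $r\ge\ep$, there are more than $e^{\ep^2}$ points of $\calm$ with mutual distances above $r/2$ in a ball of radius $r$. Contract them toward the center by the factor $a\ep/r$ in the coordinates $(m,K)$, where $0<a\le1$. The new points lie in $\calm$. Their mutual distances are at least $ca\ep$, and their mutual divergences are at most $Ca^2\ep^2$. Choose $a$ with $Ca^2\le1/4$. By Fano's inequality, any rule for identifying the true point errs with probability at least $1-\frac14-\ep^{-2}\log2>\frac12$ at one of them. The risk is therefore at least $c\ep^2$.
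\end{proof}

An entropy equation of the same form gives the minimax risk for a convex set in the Gaussian sequence model (Neykov \cite{Neykov}). The estimator in (a) serves to attain the rate; we make no claim about its computational cost.

\begin{example}[kernels on any time scale]
Consider (\ref{eq:high}) with $\sfd=1$ and $K(t,s)=a\,k(a(t-s))$, where $2\le a\le n$ and $k$ is supported in $[0,1]$. After a change of time, $a=n$ is the long horizon scheme, while bounded $a$ is the scheme of \cite{OY}. Let $m$ range over a H\"older ball of order $\beta$ with values in $[1,3/2]$. Let $k$ range over a H\"older ball of order $\sigma$ on $[0,1]$ with values in $[0,1/2]$. Then $g=m-Km\in[1/4,3/2]$, and
\[
\bbD^2\asymp n\int_0^1(m-m')^2dt+a\int_0^1(k-k')^2du .
\]
By Theorem \ref{thm:minimax} and the classical entropy estimates for H\"older balls, the minimax risk is of order $n^{1/(2\beta+1)}+a^{1/(2\sigma+1)}$. The kernel is thus consistently estimable when $a\gg n^{1/(2\beta+1)}$. When the second term dominates, its optimal $L^2$ rate is $a^{-\sigma/(2\sigma+1)}$. The effective sample size for the kernel is the number $a$ of memory lengths in the observation window, however many events are recorded.
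\end{example}

\section{High intensity processes with a nuisance baseline}

We now work with the model (\ref{eq:high}), with fixed kernels and $n\to\infty$. In this section, $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to Lebesgue measure. Constants may depend on the model but not on $n$. The distance becomes
\begin{equation}\label{eq:Dn}
\bbD_n^2=n\|m-m'\|_2^2+\sum_{i,j}\iint_{s<t}n\Big(\sqrt{n+K_{ij}}-\sqrt{n+K'_{ij}}\Big)^2ds\,dt .
\end{equation}

\subsection{What can be learned about the kernel}

\begin{theorem}\label{thm:L2}
Let $g,g'$ be measurable, bounded and bounded away from zero. Let $K,K'$ be dominated by an integrable function of $t-s$. Denote by $P_n$ and $P_n'$ the corresponding laws. If $m=m'$ a.e.\ and $K-K'$ is square integrable on $\{0<s<t<1\}$, then $(P_n)$ and $(P_n')$ are mutually contiguous. In every other case, there are events $A_n$ with $P_n[A_n]\to1$ and $P_n'[A_n]\to0$.
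\end{theorem}

\begin{proof}
By Example \ref{ex:high}, both models belong to $\Theta_L$ for some $L$ independent of $n$. The integrand in (\ref{eq:Dn}) equals
\[
(K_{ij}-K_{ij}')^2\Big/\Big(\sqrt{1+K_{ij}/n}+\sqrt{1+K_{ij}'/n}\Big)^2,
\]
which increases to $(K_{ij}-K'_{ij})^2/4$. Hence $\bbD_n\to\infty$ unless $m=m'$ and $K-K'\in L^2$, and Theorem \ref{thm:main} provides the events $A_n$. In the remaining case, (\ref{eq:KL}) bounds both Kullback--Leibler divergences by $C\|K-K'\|_2^2$. Bounded divergences imply contiguity.
\end{proof}

\begin{remark}\label{rem:nuisance}
Given $(g,K)$, every kernel $K'$ close enough to $K$ in $\|\cdot\|_\star$ produces the same mean with the positive baseline $g'=m-K'm$. If $K-K'\in L^2$, the two models are contiguous. Thus, when the baseline is free, neither the decay rate nor the branching ratio of an exponential kernel has a consistent estimator. Comparing $(g,K)$ with $(m,0)$ shows that a square integrable kernel cannot even be detected consistently.

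This locates the source of the rate $\sqrt n$ in \cite{CH,OY}. The difference of limit intensities that defines the index $\chi_0$ of \cite{OY} is, up to sign, the function $b$ in (\ref{eq:delta}). The nondegeneracy of $\chi_0$ therefore concerns only the first term of (\ref{eq:Dn}), and that term is informative about $K$ only through the restrictions placed on the baseline.
\end{remark}

\subsection{Lead-lag estimation}

Let $\sfd=2$. Suppose that the first component excites the second after a delay $\Delta\in[0,1/2]$:
\[
K_{21}(t,s)=k(t-s-\Delta),\qquad k(u)=k_0\,u^{\alpha-1}e^{-k_1u}1_{\{u>0\}},
\]
where $k_0,\alpha>0$ and $k_1\ge0$. Fix $L\ge2$. Let $\calp_n$ be the class of laws of (\ref{eq:high}) in which the other three entries of $K$ are arbitrary kernels bounded by $L$, and the baselines are arbitrary functions with values in $[L^{-1},L]$. The baselines may depend on $n$ and, predictably, on the past of $N$. An exogenous random baseline is handled by conditioning on it. We write $k_\Delta=k(\cdot-\Delta)$.

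Fix an integer $l$. Call an interval $J\subset[0,1]$ \emph{crowded} if at least $3l+1$ events $s$ of $N^1$ have an event of $N^2$ in $s+J$. Let $\hat\Delta_n$ be the left endpoint of a shortest crowded interval, and let $\hat\Delta_n=0$ if there is none. This is the shortest interval estimator of a mode (Venter \cite{Venter}), applied to differences of time stamps. It uses neither the baseline nor the kernels.

\begin{theorem}\label{thm:lag}
\begin{itemize}
\item[(a)] Suppose that $\alpha<1/2$ and $l>1/(1-2\alpha)$. Then
\[
\lim_{B\to\infty}\limsup_{n\to\infty}\sup_{P\in\calp_n}P\big[n^{1/\alpha}|\hat\Delta_n-\Delta|>B\big]=0 .
\]
The rate is optimal: for every $B>0$,
\[
\liminf_{n\to\infty}\inf_{\tilde\Delta_n}\sup_{P\in\calp_n}P\big[n^{1/\alpha}|\tilde\Delta_n-\Delta|\ge B\big]>0,
\]
and this remains true if everything except $\Delta$ is known.
\item[(b)] If $\alpha\ge1/2$, no estimator of $\Delta$ is consistent uniformly on $\calp_n$. If $\alpha>1/2$, even pointwise consistency is impossible over deterministic baselines that do not depend on $n$.
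\end{itemize}
\end{theorem}

\begin{proof}
For the lower bounds we take $g^1=1$ and $K_{11}=K_{12}=K_{22}=0$. Then $N^1$ is a Poisson process and $R=K$.

\medskip\noindent
\emph{Lower bound in (a).} Take $g^2=1$. Since $k$ is decreasing on $(0,\infty)$, we have $\|k_\Delta-k_{\Delta'}\|_1\le C|\Delta-\Delta'|^\alpha$. The same bound holds for $\sup|m-m'|$. The integrand in (\ref{eq:Dn}) is at most $n|K_{ij}-K_{ij}'|$, so $\bbD_n^2\le Cn|\Delta-\Delta'|^\alpha$. Apply Theorem \ref{thm:main} with $|\Delta-\Delta'|=2Bn^{-1/\alpha}$.

\medskip\noindent
\emph{The case $\alpha>1/2$.} Here $k$ is square integrable on $[0,1]$. Take $g^2=1$ and $\Delta'\neq\Delta$ so close to $\Delta$ that $g'=m-K'm$ has values in $[1/2,2]$. The two models are contiguous by Theorem \ref{thm:L2}.

\medskip\noindent
\emph{The case $\alpha=1/2$.} Let $\bar k=\min\{k,\eta_0n\}1_{(0,u_0]}$, with small constants $\eta_0,u_0>0$. Fix $\Delta\ne\Delta'$. Consider two Hawkes processes whose $(2,1)$ entries are $k_\Delta+\bar k_{\Delta'}$ and $k_{\Delta'}+\bar k_\Delta$. The difference of these entries is $D=(k-\bar k)_\Delta-(k-\bar k)_{\Delta'}$. Give the second component the baselines $1$ and $1+\int_0^tD(u)du$, respectively. The means then agree. If $\Delta'$ is close to $\Delta$, both baselines lie in $[3/4,5/4]$ for all $n$.

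The integrand in (\ref{eq:Dn}) is at most $\min\{D^2,n|D|\}$. Since $k-\bar k\le(k-\eta_0n)_++k1_{(u_0,\infty)}$, it follows that
\[
\bbD_n^2\le Cn\int_0^1(k-\eta_0n)_+\,du+C\int_{u_0}^1k^2du=O(1).
\]
By Theorem \ref{thm:main}, there is no consistent test between the two processes.

It remains to move the term with $\bar k$ into the baseline. With probability tending to one, the Poisson process $N^1$ has at most three points in each interval of length $n^{-3/2}$, and at most $2nu+\log^2n$ points in each interval of length $u$, for all $u$. We have
\[
\bar k\le\eta_0n1_{(0,n^{-3/2}]}+\min\{k,k(n^{-3/2})\}1_{(0,u_0]},
\]
and the level sets of the last function are intervals. On that event, therefore,
\[
\sup_t\frac1n\int\bar k(t-s)\,dN^1_s\le3\eta_0+2\int_0^{u_0}k\,du+O(n^{-1/4}\log^2n)<\frac12
\]
for small $\eta_0,u_0$ and large $n$. Capping the term with $\bar k$ at $1/2$ thus changes each law by $o(1)$ in total variation. The capped laws belong to $\calp_n$ and have lags $\Delta$ and $\Delta'$. This proves (b).

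\medskip\noindent
\emph{Upper bound in (a).} We first construct $N$ by thinning. Let $\Pi^1$ and $\Pi^2$ be independent Poisson processes on $[0,1]$ with rate $An$, whose points carry independent uniform labels in $[0,A]$. Attach to each $s\in\Pi^1$ an independent Poisson process $O_s$ on $(0,1]$ with intensity $k$. Call the points of $s+\Delta+O_s$ the potential children of $s$. A point $s\in\Pi^1$ is accepted into $N^1$ if its label is at most $\lambda^{n,1}(s)$, and its potential children in $[0,1]$ then enter $N^2$. A point $t\in\Pi^2$ is accepted into $N^2$ if its label is at most $\lambda^{n,2}(t)$ minus the term with $K_{21}$.

This construction has the law of $N$ as long as both thresholds stay below $A$. They are bounded by $L+LN(\bbS)/n$. The process $N$ is dominated by the Hawkes process with baseline $L$ and with $L$ in place of the three bounded entries. By (\ref{eq:var}), the total count of that process has mean and variance $O(n)$, uniformly in $\Delta$. For a large constant $A$, the construction is therefore exact with probability tending to one, uniformly on $\calp_n$.

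Let $w=B_0n^{-1/\alpha}$. Points of $\Pi^1$ with label at most $1/L$ are always accepted. The number of such points $s\le1/4$ with $O_s\cap(0,w]\ne\emptyset$ is Poisson, with mean at least $cB_0^\alpha$ for large $n$. If $B_0$ is large, $[\Delta,\Delta+w]$ is therefore crowded with probability close to one. On this event the shortest crowded interval has length at most $w$. It is then contained in one of the intervals
\[
I_j=[\Delta+jw,\Delta+(j+2)w],\qquad|j|\le2/w .
\]
Let $T_j$ be the number of $s\in\Pi^1$ that have one of their own potential children in $s+I_j$. Let $F_j$ be the number of $s\in\Pi^1$ such that $s+I_j$ contains a point of $\Pi^2$ or a potential child of another point. If $I_j$ contains a crowded interval, then $T_j\ge2$ or $F_j\ge3l$.

We have $T_j=0$ for $j\le-2$. For $j\ge1$, the variable $T_j$ is Poisson with mean at most $2Anw\,k(jw)\le CB_0^\alpha j^{\alpha-1}$. Hence
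\begin{equation}\label{eq:true}
\sum_{j\ge j_0}P[T_j\ge2]\le CB_0^{2\alpha}j_0^{2\alpha-1},
\end{equation}
which is small for large $j_0$.

Suppose that $F_j\ge3l$. Choose $3l$ of the points counted by $F_j$, and for each of them one witness in $s+I_j$. Draw an arrow from $s$ to the parent of its witness whenever that parent is one of the chosen points. This graph has no loops and has out-degrees at most one. Each component has at most one cycle, so the graph can be colored with three colors. Consequently there are $l$ distinct points of $\Pi^1$ whose witnesses are not potential children of any of these $l$ points.

Let $Y$ be the total number of points of $\Pi^2$ and of potential children. Then $E[Y^l]\le Cn^l$. The set of $s$ such that $s+I_j$ contains one of these $Y$ points has Lebesgue measure at most $2wY$. By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, the expected number of $l$-tuples as above is at most $(An)^lE[(2wY)^l]$. Therefore
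\begin{equation}\label{eq:false}
\sum_{|j|\le2/w}P[F_j\ge3l]\le Cw^{-1}(n^2w)^l=CB_0^{\,l-1}n^{(1-l(1-2\alpha))/\alpha}\to0 .
\end{equation}
Outside the events in (\ref{eq:true}) and (\ref{eq:false}), the shortest crowded interval lies in some $I_j$ with $-1\le j<j_0$. Thus $|\hat\Delta_n-\Delta|\le(j_0+1)w$. All the bounds are uniform on $\calp_n$.
\end{proof}

\begin{remark}
For a stationary process observed over a long time $T$, Shiotani et al.\ \cite{SHK} estimate the location of a pole of order $|u|^{\alpha-1}$ in the cross correlation at nearly the rate $T^{-1/\alpha}$, for every $\alpha<1$. The threshold $1/2$ is particular to high intensities. A window of width $w$ at the true lag contains about $nw^\alpha$ pairs of parent and child, against $n^2w$ chance pairs. The first true pairs appear at $w=n^{-1/\alpha}$, and they outnumber the chance pairs there exactly when $\alpha<1/2$. At $\alpha=1/2$, our lower bound uses baselines that depend on the past. We leave open this boundary case for deterministic baselines.
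\end{remark}

\section{Appendix}

\noindent\emph{Proof of Lemma \ref{lem:cluster}.}
Let $\kappa=1+(2L)^{-1}$ and $G=\sum_{j\ge0}\kappa^jK^j$, with $K^0=I$. Since $R^i(I+R)=\sum_{j\ge i}\binom jiK^j$, the binomial theorem gives
\[
G=\sum_{i\ge0}(\kappa-1)^iR^i(I+R).
\]
By [A2], both $G1$ and $G^*1$ are at most $2(1+L)$. Define $\eta$ by $2\eta(1+L)=\log\kappa$.

Let $\xi_y^j$ be the family of $y$ up to generation $j$, and put
\[
u_j(y)=\log E\big[e^{\eta|\xi_y^j|}\big],\qquad H_j(y)=E\big[e^{\eta|\xi_y^j|}\,\xi_y^j(f)\big].
\]
Then $u_0=\eta$ and $H_0=e^\eta f$. The children of $y$, marked with their families, form a Poisson process. The exponential formula and the Mecke formula give
\[
u_{j+1}=\eta+K^*(e^{u_j}-1),\qquad H_{j+1}=e^{u_{j+1}}(f+K^*H_j).
\]
We have $e^v-1\le\kappa v$ for $0\le v\le\log\kappa$, and $G^*=I+\kappa K^*G^*$. Induction on $j$ therefore shows first that $u_j\le\eta G^*1\le\log\kappa$, and then that $H_j\le\kappa G^*f$. Hence
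\[
\int gH_j\,d\mu\le\kappa\int(Gg)f\,d\mu\le2\kappa L(1+L)\int f\,d\mu .
\]
Letting $j\to\infty$ and using monotone convergence completes the proof.\qed

\end{document}
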